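\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cX{\mathcal X}
\newcommand\dtv{d_{\mathrm{TV}}}

\begin{document}
\title[Degree counts in preferential attachment graphs]
{Poisson tails and Poisson limits for the degree counts of preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_t(\ell)$ be the number of vertices of degree $\ell$ at time $t$ in an affine
preferential attachment graph with $m$ edges per vertex. We show that, for all $t$ and
$\ell$, this count obeys Poisson-type tail bounds, with no logarithmic loss and with a
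leading constant that is sharp for large $\ell$. This strengthens the uniform concentration
theorem of Brightwell and Luczak, and extends it beyond the basic tree. We also show that the
counts of large degrees are close in total variation to independent Poisson variables.
Limit laws and matching lower bounds follow. For instance, in the basic tree $D_t(\ell)$ is
asymptotically normal whenever $1\ll\ell\ll t^{1/3}$, the least missing degree is
asymptotic to $(12t/\log t)^{1/3}$, and the largest repeated degree has order $t^{2/5}$.
\end{abstract}

\maketitle

\section{Introduction}

A {\em preferential attachment graph} grows one vertex at a time. Each newcomer links to $m$
older vertices, picked with probabilities proportional to their degrees plus a constant
$\delta$. The case $m=1$, $\delta=0$ is the {\em preferential attachment tree}. Our subject
is the number $D_t(\ell)$ of vertices of degree $\ell$ when the graph has $t$ vertices, and
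above all its fluctuations when $\ell$ is large.

The model was popularised by Barab\'asi and Albert~\cite{BA}. Bollob\'as, Riordan, Spencer
and Tusn\'ady~\cite{BRST} proved the power law for $\delta=0$, with concentration to within
$O(\sqrt{t\log t})$. For {\em fixed} degrees, central limit theorems are due to
Janson~\cite{J}, Resnick and Samorodnitsky~\cite{RS}, and Baldassarri and Bet~\cite{BB}.
Brightwell and Luczak~\cite{BL} treated all degrees at once. They proved for the tree that,
if $\psi$ is large, then with probability at least $1-4/\psi$,
\begin{equation}\label{eq:BL}
\left|D_t(\ell)-\frac{4t}{\ell(\ell+1)(\ell+2)}\right|
\le 120\sqrt{\frac{t\log(\psi t)}{\ell^3}}+301\psi^2\log(\psi t)
\quad\text{for all $t$ and $\ell$.}
\end{equation}
They expected this to be optimal up to logarithmic factors, and raised the problem of
extending it to other values of $m$ and $\delta$.

The closest later work that we know of is as follows. In the closely related Buckley--Osthus
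model, Grechnikov~\cite{G} found the mean of $D_t(\ell)$ to within $O(1/\ell)$ and gave an
upper bound of the natural order on its variance, for all $\ell$. In the model of this paper,
Wang~\cite{W} recently obtained a variance bound that gives
$\operatorname{Var}D_t(\ell)=O(\E D_t(\ell))$. Wang also proved central limit theorems for
the Hill estimator and for smooth statistics of the large degrees. These variance bounds give
only Chebyshev tails for a single count. We know of no earlier exponential bound that
improves on~\eqref{eq:BL}, and of no limit law for $D_t(\ell)$ with $\ell$ growing. For
random recursive trees, where attachment is uniform, such limit laws were found by
Addario-Berry and Eslava~\cite{AE}.

\smallskip

No given vertex is likely to have degree exactly $\ell$ when $\ell$ is large, and different
vertices interact only weakly. One may therefore guess that $D_t(\ell)$ behaves like a
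Poisson variable, even when its mean is large. Our aim is to prove this, for the tails as
well as for the distribution.

Here is the precise model. Fix an integer $m\ge1$, a real $\delta>-m$, and a multigraph
$G(\tau_0)$ on $\tau_0\ge3$ vertices with all degrees at least $m$. The {\em weight} of a
vertex is its degree plus $\delta$. To form $G(s+1)$ from $G(s)$, vertex $s+1$ sends out $m$
edges in turn. Each goes to a vertex of $G(s)$ chosen with probability proportional to its
current weight, the weights being updated after every edge. Put
\[
\kappa=m+\delta>0,\qquad \alpha=2+\frac{\delta}{m}>1,\qquad
\gamma=\frac{\alpha\,\Gamma(\kappa+\alpha)}{\Gamma(\kappa)},
\]
and, for $t\ge\tau_0$ and $\ell\ge m$,
\[
\mu_t(\ell)=\gamma t\,\frac{\Gamma(\ell+\delta)}{\Gamma(\ell+\delta+\alpha+1)},
\qquad \rho_t(\ell)=\frac1\ell+\frac{\log t}{\ell^{\alpha}}.
\]
Thus $\mu_t(\ell)\sim\gamma t\ell^{-1-\alpha}$ as $\ell\to\infty$. For the tree, $\alpha=2$
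and $\mu_t(\ell)=4t/(\ell(\ell+1)(\ell+2))$. (Isolated initial vertices, which \cite{BL}
allows, are never chosen and may be deleted.) Throughout, $C$ and $c$ are positive constants
depending only on $m$, $\delta$ and $G(\tau_0)$; subscripts indicate any further dependence.
We write $f\asymp g$ if $cg\le f\le Cg$.

Our first theorem is the direct counterpart of~\eqref{eq:BL}.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $K=K(\eps,m,\delta,G(\tau_0))$ such that the following holds for
all $\psi\ge K$. Let $\Lambda_t(\ell)=\log(\psi\ell^2\log t)$. With probability at least
$1-1/\psi$,
\[
|D_t(\ell)-\mu_t(\ell)|\le(1+\eps)\sqrt{2\mu_t(\ell)\Lambda_t(\ell)}+K\Lambda_t(\ell)
\]
for all $t\ge\tau_0$ and all $\ell\ge m$.
\end{theorem}

For the tree, the bound is at most
$3\sqrt{t\Lambda_t(\ell)/\ell^3}+K\Lambda_t(\ell)$. So the factor $\log t$
in~\eqref{eq:BL} is replaced by $2\log\ell+\log\log t$, and the dependence on $\psi$ becomes
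logarithmic. Unlike the constants in~\eqref{eq:BL}, our $K$ is not made explicit. The
remaining logarithms come from taking all $t$ and $\ell$ together. For a single count there
are none.

\begin{theorem}\label{thm:mgf}
Let $t\ge\tau_0$, $\ell\ge m$ and $\mu=\mu_t(\ell)$. For all $\theta\ge0$,
\begin{align}
\log\E e^{\theta D_t(\ell)}&\le\big(\mu+C\min\{\mu,\rho_t(\ell)\}\big)(e^\theta-1),
\label{eq:upper}\\
\log\E e^{-\theta D_t(\ell)}&\le\mu(e^{-\theta}-1)+C(e^{2\theta}-1).\label{eq:lower}
\end{align}
\end{theorem}

The main terms are exactly those of a Poisson variable with mean $\mu$. In particular,
$\P\big(|D_t(\ell)-\mu|\ge C(\sqrt{\mu\omega}+\omega)\big)\le2e^{-\omega}$ for all
$\omega\ge1$; see Lemma~\ref{lem:max}. The next theorem compares the distributions
themselves.

\begin{theorem}\label{thm:tv}
Let $t\ge\tau_0$, let $\cA$ be a finite set of integers $\ell\ge m$, and let
$(Z_\ell)_{\ell\in\cA}$ be independent Poisson variables with means $\mu_t(\ell)$. Then
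\[
\dtv\big((D_t(\ell))_{\ell\in\cA},(Z_\ell)_{\ell\in\cA}\big)
\le C\sum_{\ell\in\cA}\rho_t(\ell).
\]
\end{theorem}

There is no restriction on the size of the means. For the tree, and $L\ge\log t$, any $o(L)$
of the counts $D_t(\ell)$ with $\ell\ge L$ are asymptotically independent and Poisson.

\begin{corollary}\label{cor:limit}
Suppose that $t\to\infty$ and $\ell=\ell(t)\to\infty$. If $\mu_t(\ell)\to\infty$, then
$(D_t(\ell)-\mu_t(\ell))/\sqrt{\mu_t(\ell)}$ converges in distribution to a standard normal
variable. If $\mu_t(\ell)\to\nu\in(0,\infty)$, then $D_t(\ell)$ converges in distribution to
a Poisson variable with mean $\nu$.
\end{corollary}

\begin{corollary}\label{cor:extreme}
The following hold in probability as $t\to\infty$.
\begin{itemize}
\item[(a)] If the integer $L=L(t)$ satisfies $L^{\alpha-1}\ge\log t$ and
$L^{1+\alpha}=o(t/\log t)$, then
\[
\max_{m\le\ell\le L}\frac{|D_t(\ell)-\mu_t(\ell)|}{\sqrt{2\mu_t(\ell)\log L}}\to1.
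\]
\item[(b)] The least $\ell\ge m$ with $D_t(\ell)=0$ is asymptotic to
$\big((1+\alpha)\gamma t/\log t\big)^{1/(1+\alpha)}$.
\item[(c)] The maximum of $D_t(\ell)$ over $\ell\ge t^{1/(1+\alpha)}$ is asymptotic to
$\log t/((1+\alpha)\log\log t)$.
\item[(d)] For fixed $k\ge2$, the largest degree shared by at least $k$ vertices has order
$t^{k/(k(1+\alpha)-1)}$; that is, the ratio of the two is bounded away from $0$ and $\infty$
in probability.
\end{itemize}
\end{corollary}

Part (a) shows that the term $\log\ell$ in Theorem~\ref{thm:main} cannot be removed, and
that the leading constant there is within a factor $\sqrt2+o(1)$ of the best possible. Part
(b) shows that, for the tree, simultaneous concentration of the counts really does break down
at order $(t/\log t)^{1/3}$. Parts (c) and (d) describe the higher degrees, for
which~\eqref{eq:BL} gives only an upper bound of order $\log t$.

\smallskip

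Section~\ref{Smethod} sets out two ways of comparing the graph with independent birth
processes, and Section~\ref{Sone} collects estimates for one such process.
Theorems~\ref{thm:mgf} and~\ref{thm:main} are proved in Section~\ref{Sconc}, and
Theorem~\ref{thm:tv} and Corollary~\ref{cor:limit} in Section~\ref{Spoisson}.
Section~\ref{Sextreme} deduces Corollary~\ref{cor:extreme}. One calculation is postponed to
Section~\ref{Slemma}, and Section~\ref{Sother} says what remains open.

\section{Our method: comparison with independent birth processes}\label{Smethod}

Representing degrees by birth processes goes back to Athreya and Karlin~\cite{AK}; for
preferential attachment see \cite{AGS}, and also \cite{W}, which uses couplings with
independent birth processes. We use no coupling, and instead compare expectations one edge at
a time.

Fix the final time $t$. Call each choice of an endpoint a {\em draw}, and number the draws
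$1,\dots,N$, where $N=m(t-\tau_0)$. The draws made by vertex $s+1$ form {\em stage} $s$.
Let $n(i)=m\max\{i-\tau_0,0\}$, so that the set of vertices eligible for draw $n$ is
$V_n=\{i\le t:n(i)<n\}$. Let $x_i$ be the initial weight of vertex $i$, which is $\kappa$ if
$i>\tau_0$. Let $X^n(i)$ be its weight after draw $n$, with $X^n(i)=x_i$ for $n\le n(i)$.
All weights lie in $\cX=\{\kappa,\kappa+1,\dots\}$.

The total eligible weight $S_n=\sum_{i\in V_n}X^{n-1}(i)$ is deterministic. In stage $s$ we
have $S_n=m\alpha s+O(1)$ and $S_n\asymp s$. We think of draw $n$ as lasting for time
$1/S_n$, and set
\[
u_n=\sum_{n<n'\le N}\frac1{S_{n'}},\qquad \sigma_i=u_{n(i)}.
\]
Stage $s$ lasts for time $1/(\alpha s)+O(s^{-2})$, so
$\sigma_i=\alpha^{-1}\log(t/i)+O(1/i)$. Hence
\begin{equation}\label{eq:clock}
te^{-\alpha\sigma_i}=i+O(1),\qquad e^{-\sigma_i}\asymp(i/t)^{1/\alpha}\qquad(1\le i\le t).
\end{equation}

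Our first tool is the exponential supermartingale of \cite[Lemma~2.2]{BL}. We apply it to a
product over the vertices, for which the condition to be checked involves only one vertex.

\begin{lemma}\label{lem:product}
Let $h_0,\dots,h_N$ be positive functions on $\cX$, and $\phi_1,\dots,\phi_N$ real numbers,
such that for all $1\le n\le N$ and $x\in\cX$,
\begin{equation}\label{eq:super}
\log h_n(x)+\frac{x}{S_n}\left(\frac{h_n(x+1)}{h_n(x)}-1\right)
\le\log h_{n-1}(x)+\frac{\phi_nx}{S_n}.
\end{equation}
Put $\Pi_n=\prod_{i\le t}h_{\max\{n,n(i)\}}(X^n(i))$. Then $e^{-\phi_1-\dots-\phi_n}\Pi_n$
is a supermartingale.
\end{lemma}

\begin{proof}
The factors with $i\notin V_n$ are the same in $\Pi_{n-1}$ and $\Pi_n$. Given the past, and
writing $X_i=X^{n-1}(i)$, the expected product of the other factors of $\Pi_n$ is
\[
\prod_{i\in V_n}h_n(X_i)\cdot\left(1+\sum_{i\in V_n}\frac{X_i}{S_n}
\Big(\frac{h_n(X_i+1)}{h_n(X_i)}-1\Big)\right).
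\]
By $1+r\le e^r$ and~\eqref{eq:super}, this is at most
$e^{\phi_n}\prod_{i\in V_n}h_{n-1}(X_i)$.
\end{proof}

Our second tool is a form of Lindeberg's replacement argument~\cite{L}. A {\em Yule process}
on $\cX$ jumps from $x$ to $x+1$ at rate $x$. Let $Y=(Y_1,\dots,Y_t)$ have independent
coordinates, where $Y_i$ is the state at time $\sigma_i$ of a Yule process started from
$x_i$.

Let $f$ be a bounded complex function on $\cX^t$. Given $X^{n-1}$, start independent Yule
processes from its coordinates. Run the $i$th for time $u$ if $i\in V_n$, and for time
$\sigma_i$ otherwise. Let $F_n(u)$ be the expected value of $f$ at the result; this is a
function of $u$ and $X^{n-1}$.

\begin{lemma}\label{lem:swap}
We have
\[
|\E f(X^N)-\E f(Y)|\le\sum_{n=1}^N\frac1{S_n}\int_{u_n}^{u_{n-1}}\E|F_n''(u)|\,du.
\]
\end{lemma}

\begin{proof}
Let $Q_n$ be the expected value of $f$ when the Yule processes start from $X^n$ and the $i$th
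is run for time $\min\{u_n,\sigma_i\}$. Then $Q_0=\E f(Y)$, $Q_N=f(X^N)$ and
$Q_{n-1}=F_n(u_{n-1})$. Draw $n$ picks $i\in V_n$ with probability $X^{n-1}(i)/S_n$, so
Kolmogorov's backward equation gives
\[
\E[Q_n\mid X^{n-1}]=F_n(u_n)+F_n'(u_n)/S_n.
\]
Since $u_{n-1}=u_n+1/S_n$, Taylor's theorem bounds $|\E Q_n-\E Q_{n-1}|$ by the $n$th term
of the sum.
\end{proof}

\section{The degree of a single vertex}\label{Sone}

Let $a_w(u,x)$ be the probability that a Yule process started from $x$ is at $w$ at time $u$.
When studying degree $\ell$ we take $w=\ell+\delta$, so that $w\asymp\ell$. We use the
abbreviations
\[
v=e^{-u},\qquad y=wv,\qquad j=w-x,
\]
and primes denote derivatives in $u$. The law of the process is negative binomial:
\begin{equation}\label{eq:nb}
a_w(u,x)=c_w(x)\,v^x(1-v)^j,\qquad c_w(x)=\frac{\Gamma(w)}{\Gamma(x)\,j!}\qquad(x\le w),
\end{equation}
with mean $x/v$ and variance $x(1-v)/v^2$. For $x>w$ we have $a_w(u,x)=0$. For the tree,
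these are the functions $f_j$ of \cite[Section~5]{BL}. Note that $c_w(x)\le C_xw^{x-1}$.

If $|g|\le1$, then by the backward equation the mean $\bar g(u,x)$ of $g$ at time $u$
satisfies $\bar g'(u,x)=x(\bar g(u,x+1)-\bar g(u,x))$. Applying this twice gives
\begin{equation}\label{eq:crude}
|\bar g'(u,x)|\le2x,\qquad|\bar g''(u,x)|\le4x(x+1).
\end{equation}

The means in the comparison system are $\lambda_\ell=\sum_{i\le t}a_w(\sigma_i,x_i)$.

\begin{lemma}\label{lem:mean}
We have $\max_ia_w(\sigma_i,x_i)\le C/\ell$ and $|\lambda_\ell-\mu_t(\ell)|\le C/\ell$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nb}, $a_w(u,x)\le C_xw^{-1}y^xe^{-y}\le C_x/w$. This gives the first claim, and
lets us replace every $x_i$ by $\kappa$ at a total cost of $O(1/\ell)$.

By~\eqref{eq:clock}, the number of $\sigma_i$ in any interval $I\subseteq[0,\infty)$ is
$\int_I\alpha te^{-\alpha u}\,du+O(1)$. The function $a_w(\cdot,\kappa)$ is unimodal, so each
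set $\{u:a_w(u,\kappa)>r\}$ is an interval. Integrating over $0<r<C/\ell$, we obtain
\[
\sum_{i\le t}a_w(\sigma_i,\kappa)
=\alpha t\,c_w(\kappa)\int_0^1v^{\kappa+\alpha-1}(1-v)^{w-\kappa}\,dv+O(1/\ell).
\]
Evaluating the Beta integral shows that the main term is $\mu_t(\ell)$.
\end{proof}

For $u>0$ and $x\le w$, differentiating~\eqref{eq:nb} gives
\begin{equation}\label{eq:deriv}
\frac{a_w'}{a_w}=\frac{y-x}{1-v},\qquad \frac{a_w''}{a_w}=\frac{(y-x)^2-jv}{(1-v)^2}.
\end{equation}
Define
\[
J_w(u,x)=a_w(u,x)\,\frac{(y-x)^2+jv+x(1-v)}{(1-v)^2},
\]
which is zero for $x>w$. Then
\begin{equation}\label{eq:Jdom}
|a_w''|\le J_w,\qquad \frac{(a_w')^2}{a_w}+\frac{x\,a_w}{1-v}\le J_w,
\end{equation}
where $0/0$ is read as $0$. The following estimates are proved in Section~\ref{Slemma}.

\begin{lemma}\label{lem:J}
For all $w\in\cX$ and $0<u_*\le1/2$,
\begin{gather}
\int_{1/(w+2)}^\infty\sup_{x\in\cX}\frac{J_w(u,x)}{x}\,du\le C,\label{eq:J1}\\
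\int_{u_*}^\infty\sum_{x\in\cX}\frac{J_w(u,x)}{x^{1+\alpha}}\,du
\le C\left(\frac1w+\frac{\log(1/u_*)}{w^\alpha}\right).\label{eq:J2}
\end{gather}
\end{lemma}

\section{Concentration for $D_t(\ell)$}\label{Sconc}

We prove the two halves of Theorem~\ref{thm:mgf} by making two different choices of $h_n$ in
Lemma~\ref{lem:product}. Write $D=D_t(\ell)$ and $\mu=\mu_t(\ell)$.

\begin{proof}[Proof of~\eqref{eq:lower}]
Let $\zeta=1-e^{-\theta}$, $h(u,x)=1-\zeta a_w(u,x)$ and $h_n=h(u_n,\cdot)$, so that
$\Pi_N=e^{-\theta D}$. By the backward equation, the left side of~\eqref{eq:super} is
$\log h+(\log h)'/S_n$, evaluated at $(u_n,x)$. Since $\zeta/h\le e^\theta-1$,
\[
|(\log h)''|\le(e^{2\theta}-1)\big(|a_w''|+(a_w')^2\big).
\]
By Taylor's theorem, \eqref{eq:super} therefore holds with
\[
\phi_n=(e^{2\theta}-1)\int_{u_n}^{u_{n-1}}\sup_{x\le w}\frac{|a_w''|+(a_w')^2}{x}\,du.
\]
The integrand is at most $8(w+1)$ by~\eqref{eq:crude}, and at most $2\sup_xJ_w/x$
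by~\eqref{eq:Jdom}. Using the first bound for $u\le1/(w+2)$ and~\eqref{eq:J1} for larger $u$,
we get $\sum_n\phi_n\le C(e^{2\theta}-1)$. Finally $\Pi_0\le e^{-\zeta\lambda_\ell}$, so
Lemmas~\ref{lem:product} and~\ref{lem:mean} give the result.
\end{proof}

For the upper tail we need an error that is small when $\mu$ is small. We obtain it by
perturbing~\eqref{eq:nb} so that~\eqref{eq:super} holds with $\phi_n=0$.

\begin{proof}[Proof of~\eqref{eq:upper}]
Let $\zeta=e^\theta-1$ and $A_n=e^{-u_n}$, and define $B_n$ backwards by
\[
B_N=\frac1t,\qquad B_{n-1}=B_n\exp\left(\frac{A_n}{S_nB_n}\right).
\]
Put $b_n(x)=c_w(x)A_n^xB_n^{j}$ for $x\le w$ and $b_n(x)=0$ for $x>w$, and let
$h_n=1+\zeta b_n$. Since $b_N(w)=1$, we have $\Pi_N\ge e^{\theta D}$.

Fix $x\le w$, and let $r=(jA_n/B_n-x)/S_n$. As $c_w(x+1)=c_w(x)j/x$ for $x<w$, we have
\[
\frac{x}{S_n}\big(b_n(x+1)-b_n(x)\big)=r\,b_n(x),\qquad b_{n-1}(x)=e^rb_n(x).
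\]
So~\eqref{eq:super}, with $\phi_n=0$, reads
\[
\log(1+\zeta b_n)+\frac{\zeta b_n}{1+\zeta b_n}\,r\le\log(1+\zeta b_ne^r).
\]
This holds because the right side is convex in $r$. For $x>w$, both sides
of~\eqref{eq:super} vanish. Hence $\Pi_n$ is a supermartingale.

Next we bound the excess $\eta_n=A_n+B_n-1$. We have $\eta_N=1/t$. With $\Delta=1/S_n$ and
$q=\Delta A_n/B_n$,
\[
\eta_{n-1}-\eta_n=A_n(e^{-\Delta}-1+\Delta)+B_n(e^q-1-q)\ge0.
\]
Suppose that draw $n$ is in stage $s$. Then $A_n\asymp(s/t)^{1/\alpha}$ and
$u_n\ge c(t-s-1)/t$, so $B_n\ge1-A_n+1/t\ge c(t-s)/t$. It follows that
$q\le Ct/(s(t-s))\le C$, and hence
\[
\eta_{n-1}-\eta_n\le C\Delta^2\left(A_n+\frac{A_n^2}{B_n}\right)
\le\frac{C}{s^2}\Big(\frac st\Big)^{1/\alpha}\frac{t}{t-s}.
\]
Write $v_i=e^{-\sigma_i}$ and $y_i=wv_i$. Sum over the stages $s\ge i$, separating
$s\le t/2$ from $s>t/2$. Since $\alpha>1$, \eqref{eq:clock} gives
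\begin{equation}\label{eq:eta}
\eta_{n(i)}\le C\left(\frac{v_i}{i}+\frac{\log t}{t}\right)
\le\frac Ci\left(\frac{y_i}{w}+\frac{y_i^\alpha\log t}{w^\alpha}\right).
\end{equation}
As $t^{1/\alpha-1}\log t$ is bounded, the first inequality shows that
$\eta_{n(i)}\le Ci^{-1/\alpha}v_i$. So there is a constant $s_0\ge\tau_0$, independent of
$t$, such that $B_{n(i)}\le1-v_i/2$ for $s_0\le i\le t$.

If $t<s_0$, then $D\le s_0$, and $D=0$ unless $\ell\le C$. In that case
$\min\{\mu,\rho_t(\ell)\}\ge c$, and~\eqref{eq:upper} is immediate. So assume $t\ge s_0$. Then
\[
\E e^{\theta D}\le\E\Pi_{n(s_0)}\le\E e^{\zeta\Sigma},\qquad
\Sigma=\sum_{i\le s_0}b_{n(s_0)}\big(X^{n(s_0)}(i)\big)+\sum_{s_0<i\le t}b_{n(i)}(\kappa).
\]
It suffices to show that $\Sigma\le C\mu$ and $\Sigma\le\mu+C\rho_t(\ell)$, whatever the
outcome of the first $n(s_0)$ draws.

The weights appearing in $\Sigma$ are bounded by a constant. For such $x$, and $i\ge s_0$,
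\begin{equation}\label{eq:b}
b_{n(i)}(x)\le\frac Cw\,y_i^xe^{-y_i/2}
\le\frac{Ct}{w^{1+\alpha}}\cdot\frac{y_i^{x+\alpha}e^{-y_i/2}}{i}.
\end{equation}
Also, for each $p>0$,
\begin{equation}\label{eq:dyadic}
\sum_{i\le t}\frac{y_i^pe^{-y_i/2}}{i}\le C_p,
\end{equation}
because on the block $2^k\le i<2^{k+1}$ we have $\sum1/i\le1$ and
$y_i\asymp w(2^k/t)^{1/\alpha}$. Together these give $\Sigma\le C\mu$.

By~\eqref{eq:b}, the first sum in $\Sigma$ is also $O(1/w)$. For $i>s_0$, the mean value
theorem applied to $B\mapsto B^{w-\kappa}$ gives
\[
b_{n(i)}(\kappa)-a_w(\sigma_i,\kappa)\le Cy_i^\kappa e^{-y_i/2}\eta_{n(i)}.
\]
By~\eqref{eq:eta} and~\eqref{eq:dyadic}, these differences sum to at most $C\rho_t(\ell)$.
Thus $\Sigma\le\lambda_\ell+C\rho_t(\ell)$, and Lemma~\ref{lem:mean} completes the proof.
\end{proof}

We record two consequences of~\eqref{eq:upper}, obtained by letting $\theta\to0$ and by
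optimising Markov's inequality:
\begin{equation}\label{eq:simple}
\E D_t(\ell)\le C\mu_t(\ell),\qquad
\P(D_t(\ell)\ge k)\le\big(C\mu_t(\ell)/k\big)^k\quad(k\ge1).
\end{equation}

To control all times at once, we use the martingale $M_s=\E[D_t(\ell)\mid G(s)]$,
$\tau_0\le s\le t$.

\begin{lemma}\label{lem:max}
Let $\beta=C\log(2+\mu)$, with $C$ large enough. Then $|\E D-\mu|\le\beta$ and, for all
$\omega>0$,
\[
\P\Big(\max_{\tau_0\le s\le t}|M_s-\mu|\ge\beta+\sqrt{2(\mu+\beta)\omega}+\omega/3\Big)
\le2e^{-\omega}.
\]
\end{lemma}

\begin{proof}
Since $t\le C\mu\ell^{1+\alpha}$, we have $\rho_t(\ell)\le C\log(2+\mu)$.
Theorem~\ref{thm:mgf} therefore gives
\begin{align*}
\log\E e^{\theta(D-\mu-\beta)}&\le(\mu+\beta)(e^\theta-1-\theta)
\le\frac{(\mu+\beta)\theta^2}{2(1-\theta/3)}&&(0\le\theta<3),\\
\log\E e^{-\theta(D-\mu+\beta)}&\le\mu\theta^2/2&&(0\le\theta\le1).
\end{align*}
Letting $\theta\to0$ bounds the mean. Now apply Doob's inequality to the submartingales
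$e^{\pm\theta M_s}$. For the upper deviation, take $\theta=q/(1+q/3)$ with
$q=\sqrt{2\omega/(\mu+\beta)}$. For the lower deviation, take $\theta=\sqrt{2\omega/\mu}$ if
$2\omega\le\mu$. If $2\omega>\mu$, the lower deviation is impossible, as $M_s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to prove the theorem for small $\eps$, with $1+C\eps$ in place of $1+\eps$.

For each $\ell$, define times $t_1=\tau_0$ and $t_{k+1}=\lceil(1+\eps/\ell)t_k\rceil$. Given
$s\ge\tau_0$, the first $t_k\ge s$ satisfies
\begin{equation}\label{eq:grid}
t_k-s\le\eps s/\ell,\qquad k\le C_\eps\ell\log s.
\end{equation}
Apply Lemma~\ref{lem:max} to every pair $(t_k,\ell)$, with
$\omega=\log(C_\eps\psi)+(1+\eps)\log(k\ell)$. For a suitable $C_\eps$, the probabilities of
failure sum to at most $1/\psi$. Assume from now on that none of these failures occurs.

Fix $s$ and $\ell$, and let $t=t_k$ be as in~\eqref{eq:grid}. If $\psi$ is large enough in
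terms of $\eps$, then $\omega\le(1+\eps)\Lambda_s(\ell)$ and $\Lambda_s(\ell)\ge1$. Also
$\mu_t(\ell)\le(1+\eps)\mu_s(\ell)$, and $\beta\le\eps\min\{\mu,\sqrt\mu\}+C_\eps$. Hence,
for some $K_1$ that does not depend on $s$, $\ell$ or $\psi$,
\begin{equation}\label{eq:Ms}
|M_s-\E D_t(\ell)|\le(1+C\eps)\Theta_s(\ell),\qquad
\Theta_s(\ell)=\sqrt{2\mu_s(\ell)\Lambda_s(\ell)}+K_1\Lambda_s(\ell).
\end{equation}

Put $E_s(\ell)=D_s(\ell)-\E D_s(\ell)$. The degree of each vertex is itself a Markov chain,
and the vertices born after time $s$ contribute a constant to $M_s$. Therefore
\[
M_s-\E D_t(\ell)=\sum_{j=0}^{\ell-m}q_jE_s(\ell-j),
\]
where $q_j$ is the probability that a vertex of degree $\ell-j$ at time $s$ has degree $\ell$
at time $t$. (If degree $\ell-j$ cannot occur at time $s$, then $E_s(\ell-j)=0$, and we take
$q_j$ to be $1$ for $j=0$ and $0$ otherwise.) There are at most $m\eps s/\ell$ draws between
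times $s$ and $t$. Each picks a given vertex of degree at most $\ell$ with probability at
most $C\ell/s$. So $q_0\ge1-C\eps$ and $q_j\le(C\eps)^j/j!$.

Since $\ell/(\ell-j)\le1+j$, we have
$\Theta_s(\ell-j)\le C(1+j)^{1+\alpha}\Theta_s(\ell)$, and so
$\sum_{j\ge1}q_j\Theta_s(\ell-j)\le C\eps\Theta_s(\ell)$. Now fix $L$, and let $R$ be the
maximum of $|E_s(\ell)|/\Theta_s(\ell)$ over $m\le\ell\le L$. Applying~\eqref{eq:Ms} at a
maximising $\ell$ gives
\[
(1-C\eps)R\le1+C\eps+C\eps R.
\]
Thus $R\le1+C\eps$, for every $s$ and $L$. It remains to note that, by Lemma~\ref{lem:max},
$|\E D_s(\ell)-\mu_s(\ell)|\le\eps\sqrt{\mu_s(\ell)}+C_\eps$.
\end{proof}

\section{Poisson approximation for $D_t(\ell)$}\label{Spoisson}

We shall use the following consequence of a theorem of Roos~\cite[Theorem~1.1]{R}. Suppose
that finitely many independent random vectors in $\mathbb Z^d$ are given, the $i$th being the
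$r$th unit vector with probability $p_{ir}$ and zero with the remaining probability. Let
$\nu_r=\sum_ip_{ir}>0$. Then their sum is within total variation distance
$7.8\sum_{i,r}p_{ir}^2/\nu_r$ of a vector of independent Poisson variables with means
$\nu_r$.

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Let $\mathcal W=\{\ell+\delta:\ell\in\cA\}$, and let $\widetilde D(\ell)$ be the number of
coordinates of $Y$ equal to $\ell+\delta$. We apply the result of Roos, omitting any $\ell$
with $\lambda_\ell=0$. Poisson laws with means $\lambda$ and $\mu$ are at distance at most
$|\lambda-\mu|$, so Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:roos}
\dtv\big((\widetilde D(\ell))_{\ell\in\cA},(Z_\ell)_{\ell\in\cA}\big)
\le C\sum_{\ell\in\cA}\frac1\ell.
\end{equation}

It remains to compare $D_t$ with $\widetilde D$. Give each vertex a {\em label}, namely its
final weight if this lies in $\mathcal W$, and $*$ otherwise. We apply Lemma~\ref{lem:swap}
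to an arbitrary function $f$ of the labels with $|f|\le1$.

Fix $n$ and $X^{n-1}$. For $i\in V_n$, let $\pi_i=\pi_i(u)$ be the law of the label of a Yule
process run for time $u$ from $X^{n-1}(i)$. Then $F_n(u)$ is the integral of a function of
modulus at most $1$ against the product of the $\pi_i$. By the product rule
and~\eqref{eq:crude},
\begin{equation}\label{eq:Fcrude}
|F_n''(u)|\le\sum_i\|\pi_i''\|_1+\Big(\sum_i\|\pi_i'\|_1\Big)^2\le CS_n^2.
\end{equation}

For $u>0$ we can do much better. Let $R_i$ be the value of $\pi_i'/\pi_i$ at the random label
of $i$. The $R_i$ are independent with mean zero, and so
\begin{equation}\label{eq:score}
|F_n''(u)|\le\sum_i\|\pi_i''\|_1+\E\Big|\sum_{i\ne i'}R_iR_{i'}\Big|
\le\sum_i\big(\|\pi_i''\|_1+2\E R_i^2\big).
\end{equation}
Fix $i$, and write $x=X^{n-1}(i)$, $a_w=a_w(u,x)$ and $P=\sum_{w\in\mathcal W}a_w<1$. Then
$\|\pi_i''\|_1\le2\sum_{w\in\mathcal W}|a_w''|$, and
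\[
\E R_i^2=\sum_{w\in\mathcal W}\frac{(a_w')^2}{a_w}+\frac{(P')^2}{1-P}.
\]
If $P\le1/2$, the second term is at most the first, by Cauchy--Schwarz. If $P>1/2$, we write
$P'=-\sum_{w\notin\mathcal W}a_w'$ and apply Cauchy--Schwarz to this sum instead.
By~\eqref{eq:deriv} and the variance of the Yule process,
\[
\frac{(P')^2}{1-P}\le\sum_{w\in\cX}\frac{(a_w')^2}{a_w}=\frac{x}{1-v}\le\frac{2Px}{1-v}.
\]
In either case, \eqref{eq:Jdom} and~\eqref{eq:score} yield
\[
|F_n''(u)|\le6\sum_{w\in\mathcal W}\sum_{i\in V_n}J_w\big(u,X^{n-1}(i)\big).
\]

Suppose that draw $n$ is in stage $s$. An eligible vertex of weight $x$ had weight between
$x-m+1$ and $x$ at time $s$. By~\eqref{eq:simple}, the expected number of such vertices is at
most $CS_nx^{-1-\alpha}$. Hence, by~\eqref{eq:J2}, the range $u\ge u_*$ contributes at most
\begin{equation}\label{eq:bulk}
C\sum_{\ell\in\cA}\left(\frac1\ell+\frac{\log(1/u_*)}{\ell^\alpha}\right)
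\end{equation}
to the bound in Lemma~\ref{lem:swap}. By~\eqref{eq:Fcrude}, the range $u\le u_*$ contributes
at most $Ctu_*$. Taking $u_*=1/(t\min\cA)$ makes the total at most
$C\sum_{\ell\in\cA}\rho_t(\ell)$. Together with~\eqref{eq:roos}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
If $\mu=\mu_t(\ell)$ has a finite limit, then $\rho_t(\ell)\to0$ and Theorem~\ref{thm:tv}
applies. If $\mu\to\infty$, the same theorem suffices unless $\ell$ grows very slowly. The
following argument covers all cases.

Fix a real $\theta$, let $\zeta=\exp(\mathrm i\theta/\sqrt\mu)-1$, and let $f$ be $1+\zeta$
raised to the number of coordinates equal to $w$. Then $F_n(u)$ is a constant of modulus at
most $1$ times $\prod_{i\in V_n}\big(1+\zeta a_w(u,X^{n-1}(i))\big)$, and every factor has
modulus at most $1$. So~\eqref{eq:crude} improves~\eqref{eq:Fcrude} to
\[
|F_n''(u)|\le C\big(|\zeta|wS_n+|\zeta|^2S_n^2\big).
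\]
As $|\zeta|\le|\theta|/\sqrt\mu$ and $t/\mu\asymp\ell^{1+\alpha}$, the range $u\le u_*$ now
contributes at most $C_\theta u_*\ell^{1+\alpha}$. Take $u_*=\ell^{-2-\alpha}$.
By~\eqref{eq:bulk} and~\eqref{eq:roos}, the characteristic functions of $D_t(\ell)/\sqrt\mu$
and $Z_\ell/\sqrt\mu$ differ at $\theta$ by at most $C_\theta/\ell$. The central limit theorem
for Poisson variables finishes the proof.
\end{proof}

\section{Extremes of the degree counts}\label{Sextreme}

Each part of Corollary~\ref{cor:extreme} has two halves. One is a union bound based on
Theorem~\ref{thm:mgf}. For the other, Theorem~\ref{thm:tv} lets us treat the counts in a short
interval $\cA$ as independent Poisson variables. In every part, $\cA$ consists of degrees
$\ell$ comparable to some $L$ with $L^{\alpha-1}\ge\log t$, so the error is $O(|\cA|/L)$. We
fix a small $\eps>0$.

\begin{proof}[Proof of Corollary~\ref{cor:extreme}]
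(a) We have $\mu_t(\ell)/\log L\to\infty$ uniformly for $\ell\le L$. The upper bound follows
from Lemma~\ref{lem:max} with $\omega=(1+\eps)\log L$. For the lower bound, let $\cA$ consist
of the $\lceil L^{1-\eps}\rceil$ largest integers up to $L$. By Stirling's formula, a Poisson
variable with mean $\mu\gg\log L$ exceeds $\mu+\sqrt{2(1-2\eps)\mu\log L}$ with probability
$L^{-1+2\eps+o(1)}$. So, with probability tending to $1$, this happens for some $Z_\ell$ with
$\ell\in\cA$.

(b) Let $L=((1+\alpha)\gamma t/\log t)^{1/(1+\alpha)}$. If $\ell\sim rL$ for a fixed $r>0$,
then $\mu_t(\ell)\sim r^{-1-\alpha}\log L$. As $\mu_t$ is decreasing, for large $t$ we have
$\mu_t(\ell)\ge(1+\eps)\log L$ for all $\ell\le(1-\eps)L$. For these $\ell$,
\eqref{eq:lower} with a large fixed $\theta$ gives
$\P(D_t(\ell)=0)\le C_\eps L^{-1-\eps/2}$, and we take a union bound. In the other direction,
let $\cA$ be the first $\lceil L^{1-\eps/2}\rceil$ integers above $(1+\eps)L$. Each $Z_\ell$
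with $\ell\in\cA$ has mean at most $(1-\eps)\log L$, and so vanishes with probability at
least $L^{-1+\eps}$. With probability tending to $1$, one of them does.

(c) Let $L=t^{1/(1+\alpha)}$ and $k=\lceil(1+\eps)\log L/\log\log L\rceil$.
By~\eqref{eq:simple},
\[
\sum_{\ell\ge L}\P(D_t(\ell)\ge k)\le\Big(\frac Ck\Big)^k\sum_{\ell\ge L}
\Big(\frac L\ell\Big)^{k(1+\alpha)}\le L^{-\eps+o(1)}.
\]
In the other direction, let $\cA$ be the first $\lceil L^{1-\eps/2}\rceil$ integers above $L$.
The corresponding means are of order $1$, so each $Z_\ell$ exceeds
$(1-\eps)\log L/\log\log L$ with probability $L^{-1+\eps+o(1)}$. Again, with probability
tending to $1$, one of them does.

(d) Let $p=k(1+\alpha)-1>1$ and $L=t^{k/p}$. By~\eqref{eq:simple}, the probability that
$D_t(\ell)\ge k$ for some $\ell\ge L/\eps$ is at most $C_k\eps^p$. Now let $\cA$ be the set of
integers in $[\eps L,(1+\eps)\eps L]$. On $\cA$ the means tend to $0$, and for large $t$
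\[
\sum_{\ell\in\cA}\rho_t(\ell)\le C\eps,\qquad
\sum_{\ell\in\cA}\P(Z_\ell\ge k)\ge c_k\eps^{1-p}.
\]
So some $\ell\in\cA$ has $D_t(\ell)\ge k$ with probability at least
$1-C\eps-\exp(-c_k\eps^{1-p})$. This tends to $1$ as $\eps\to0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:J}}\label{Slemma}

We may restrict to $x\le w$. Put $z=w(1-v)$, so that $x+j=y+z=w$, and let
\[
d=|\sqrt x-\sqrt y|+|\sqrt j-\sqrt z|,\qquad T=1+\min\{y,z\}.
\]
We first bound $J_w$ pointwise.

Stirling's formula, in the form $\Gamma(r+1)\asymp\sqrt{r+1}\,(r/e)^r$ for $r\ge0$, gives
\[
a_w(u,x)\le C\sqrt{\frac{1+x}{w(1+j)}}\;e^{-I(x,y)-I(j,z)},\qquad
I(x,y)=x\log\frac xy-x+y.
\]
From $\log r\le r-1$ we get $I(x,y)\ge(\sqrt x-\sqrt y)^2$, and likewise for $I(j,z)$. Also,
for $y\le1$, we have $e^{-I(x,y)}\le(e/x)^xy^x\le ey^\kappa$. Taking a geometric mean of these
bounds,
\[
e^{-I(x,y)-I(j,z)}\le C\min\{1,y\}^{\kappa/2}e^{-d^2/4}.
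\]

The ratios $(1+x)/(1+y)$ and $(1+j)/(1+z)$, and their reciprocals, are at most $2(1+d)^2$.
Moreover $|x-y|=|j-z|\le d(2\sqrt T+d)$, and $zv=y(1-v)\le\min\{y,z\}$. It follows that
\[
(y-x)^2+jv+x(1-v)\le C(1+d)^4T.
\]
Absorbing powers of $1+d$ into the exponential, we obtain $J_w(u,x)\le CHe^{-d^2/5}$, where
\[
H=\min\{1,y\}^{\kappa/2}\sqrt{\frac{1+y}{w(1+z)}}\;\frac{T}{(1-v)^2}.
\]
Now $1/x\le C(1+d)^2/(1+y)$. Comparison with an integral, in $x$ if $y\le z$ and in $j$
otherwise, shows that $\sum_xe^{-d^2/6}\le C\sqrt T$. Hence
\begin{equation}\label{eq:two}
\sup_x\frac{J_w(u,x)}{x}\le\frac{CH}{1+y},\qquad
\sum_x\frac{J_w(u,x)}{x^{1+\alpha}}\le\frac{CH\sqrt T}{(1+y)^{1+\alpha}}.
\end{equation}
We consider three ranges of $u$.

\smallskip

Suppose first that $u\ge\log2$. Then $y\le w/2\le z$, so $T=1+y$ and
\[
H\le Cw^{-1}\min\{1,y\}^{\kappa/2}(1+y)^{3/2}.
\]
Since $|du|=dy/y$, the integrals over this range of the two bounds in~\eqref{eq:two} are at
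most
\[
\frac Cw\int_0^{w/2}\min\{1,y\}^{\kappa/2}(1+y)^{1/2}\,\frac{dy}y\le C
\]
and, because $\alpha>1$,
\[
\frac Cw\int_0^\infty\min\{1,y\}^{\kappa/2}(1+y)^{1-\alpha}\,\frac{dy}y\le\frac Cw.
\]

Next suppose that $1/(w+2)\le u\le\log2$. Then $1+y\asymp w$, $1-v\asymp u$ and
$T\asymp1+z\asymp wu$, so $H\le Cw^{1/2}u^{-3/2}$. The first bound in~\eqref{eq:two} is at
most $Cw^{-1/2}u^{-3/2}$, whose integral over this range is $O(1)$. This completes the proof
of~\eqref{eq:J1}. The second bound is at most $Cw^{-\alpha}/u$.

Finally suppose that $u\le1/(w+2)$, so that $z\le1$. Here we argue directly. We have
$a_w(u,x)\le z^j/j!$ and $(y-x)^2+jv+x(1-v)\le2(j^2+z)$. Also $1/x\le C(1+j)/w$. Therefore
\[
\sum_x\frac{J_w(u,x)}{x^{1+\alpha}}
\le\frac{Cz}{w^{1+\alpha}(1-v)^2}\sum_{j\ge0}\frac{(1+j)^{3+\alpha}}{j!}
\le\frac{C}{w^\alpha u}.
\]

So the integrand in~\eqref{eq:J2} is at most $Cw^{-\alpha}/u$ for all $u\le\log2$.
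Integrating from $u_*$ to $\log2$, and adding the contribution of the first range,
gives~\eqref{eq:J2}. \qed

\section{Other models and open questions}\label{Sother}

Our proofs use two features of the model: the total weights $S_n$ are deterministic, and each
draw changes one weight by one. They do not cover, as they stand, the variant in which the
$m\ge2$ neighbours are chosen simultaneously, or the Cooper--Frieze model. Both are discussed
in \cite[Section~8]{BL}.

Corollary~\ref{cor:extreme}(a) identifies the exact constant for the largest deviation at a
given time. We have not determined the best constant in Theorem~\ref{thm:main}, where all
times are considered, nor proved a lower bound for its $\log\log t$ term.

We also do not know whether the term $\ell^{-\alpha}\log t$ can be dropped from
Theorem~\ref{thm:tv}. It arises from the last few draws, and affects the order of the bound
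only when $\ell^{\alpha-1}<\log t$. On the other hand, one should not expect the theorem to
extend to a whole block $\cA=[L,2L]$, where $\sum1/\ell$ is of order~$1$. For statistics on
that scale, Wang~\cite{W} finds that the competition between vertices contributes to the
limiting variance.

\end{document}
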